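\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\range}[1]{\llbracket #1\rrbracket}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\Fm}{\widehat{F}_m}
\newcommand{\DKW}{\mathrm{DKW}}

\begin{document}

\title{A direct proof of the DKW inequality for conformal $p$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conformal $p$-values computed for $m$ test points from the same $n$ calibration points are dependent. Gazin, Blanchard and Roquain showed that their empirical distribution function still satisfies a Dvoretzky--Kiefer--Wolfowitz (DKW) inequality, by applying the sharp one-sample DKW inequality twice and convolving the two bounds. We give a short, self-contained proof that uses one supermartingale on the ranks and calculus in one variable. The one-sample inequality is not needed, and follows as a limiting case. The proof also removes the prefactor from the bound: the probability of an upward deviation of size $\lambda$ is at most $\exp(-2\lambda^2(n+1)m/(n+1+m))$.
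\end{abstract}

\section{Introduction}

Conformal inference assesses a new observation by ranking its score among the scores of a calibration sample \citep{vovk2005}. The normalized rank is a valid $p$-value as soon as the scores are exchangeable. When one calibration sample serves a whole batch of test points, the number of errors in the batch is governed by the empirical distribution function (ecdf) of these $p$-values.

\subsection{Motivating tasks}

Given calibration scores $S_1,\dots,S_n$ and test scores $S_{n+1},\dots,S_{n+m}$, the conformal $p$-values are
\begin{equation}\label{eq:p}
p_i=\frac{1}{n+1}\Big(1+\sum_{j=1}^n\ind{S_j\geq S_{n+i}}\Big),\qquad 1\leq i\leq m.
\end{equation}
\citet{gazin2023} study them with two tasks in view.
\begin{itemize}
\item[(PI)] Prediction intervals: the $i$-th interval at level $\alpha$ misses its target exactly when $p_i\leq\alpha$.
\item[(ND)] Novelty detection: the $i$-th point is flagged when $p_i\leq t$, which is an error if that point comes from the calibration distribution.
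\end{itemize}
A uniform bound on the ecdf controls these errors even when $\alpha$ or $t$ is chosen from the data.

\subsection{Contributions and overview of the paper}

The main theorem of \citet[Theorem~2.4]{gazin2023} is such a bound. In Section~\ref{sec:main} we deduce it, in a stronger form, from two propositions: a maximal inequality for the sorted scores, and a deterministic lower bound on an integral of $\log(1+a/x)$. Section~\ref{sec:appli} records the effect on (PI) and (ND).

The complete proof is Appendix~\ref{sec:proofs}. Beyond calculus, it uses only Jensen's inequality and optional stopping for a finite supermartingale. Appendix~\ref{sec:tight}, which the proof does not need, shows that the new constants are optimal.

\subsection{Relation to previous work}

The only earlier proof that we know is the original one. It replaces the scores by i.i.d.\ uniform variables and conditions on the calibration sample. It then applies the one-sample DKW inequality to the test points and again to the calibration order statistics, and convolves the two tails through a Gaussian integral. Most of the difficulty lies in the cited one-sample inequality, which is required with its sharp constant and for deviations of every size. \citet{massart1990} proved it outside a range of small deviations. \citet{reeve2024} removed this restriction with a much shorter argument, and \citet{leboudec2026} has since given a more elementary proof of the one-sample result.

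The conformal theorem implies the one-sample inequality (Appendix~\ref{sec:tight}), so any self-contained proof has to do that work. Our simplification is to do it once, directly on the ranks. The i.i.d.\ representation, the separate treatment of the two samples and the convolution then disappear.

The method is closest to that of \citet{reeve2024}. From that paper we take the function $\log(1+a/x)$ and the plan of tuning a reverse martingale at a saddle point, whose value is a Bernoulli relative entropy. Reverse martingales are also a known tool for sampling without replacement \citep{bardenet2015}. What we add is the two-sample supermartingale behind Proposition~\ref{prop:max}, and the short way of locating and evaluating its saddle point in Proposition~\ref{prop:calc}.

The original bound is known to be conservative. \citet{gazin2024} obtains sharper envelopes asymptotically, and \citet{song2026} obtain them by simulation. For the classical two-sample Kolmogorov--Smirnov statistic, \citet{wei2012} and \citet{greene2015} prove DKW bounds for equal sample sizes and conjecture versions for unequal sizes. Their statistic is centered differently from ours, and we do not settle those conjectures.

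\section{Main results}\label{sec:main}

\subsection{Setting}

Let $n,m\geq1$, and write $N=n+1$ and $\range{k}=\{1,\dots,k\}$. We work under the two assumptions of \citet{gazin2023}:
\begin{gather}
\text{the law of $(S_1,\dots,S_{n+m})$ is invariant under permutations;}\tag{Exch}\label{as:exch}\\
\text{the $n+m$ scores are almost surely distinct.}\tag{NoTies}\label{as:noties}
\end{gather}
The quantity to be bounded is
\[
D=\sup_{t\in[0,1]}\big(\Fm(t)-I_n(t)\big),\quad\text{where}\quad
\Fm(t)=\frac1m\sum_{i=1}^m\ind{p_i\leq t},\quad I_n(t)=\frac{\lfloor Nt\rfloor}{N}.
\]
For $k\geq 1$ we set $\tau_{k,m}=km/(k+m)$.

\subsection{Key properties}

For $a>0$, define
\[
g_a(x)=\log\Big(1+\frac ax\Big),\qquad
H_a(t,v)=\int_{Nt}^{Nt+mv}g_a(x)\,dx\qquad(x,t>0,\ v\geq0).
\]
The first property is that $H_a$, evaluated along the graph of $\Fm$, is unlikely to rise far above its value at the endpoint $(1,1)$.

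\begin{proposition}\label{prop:max}
Under \eqref{as:exch} and \eqref{as:noties}, for all $a,h>0$,
\[
\P\Big(\exists\,\ell\in\range{N}:\ H_a\big(\ell/N,\Fm(\ell/N)\big)\geq H_a(1,1)+h\Big)\leq e^{-h}.
\]
\end{proposition}

\noindent{\bf Proof sketch.} Remove the scores one at a time, smallest first. By Jensen's inequality, $e^{H_a}$ evolves as a supermartingale. The full proof is in Appendix~\ref{sec:proofmax}.

\medskip
The second property is that, for a suitable $a$, reaching the line $v=t+\lambda$ at any point forces such a rise.

\begin{proposition}\label{prop:calc}
For every $\lambda\in(0,1)$ there is $a>0$ such that
\[
H_a(t,t+\lambda)\geq H_a(1,1)+2\tau_{N,m}\lambda^2\qquad\text{for all }t>0.
\]
\end{proposition}

\noindent{\bf Proof sketch.} Choose $a$ so that the left side is smallest at a point $s$ with $a(1-s-\lambda)=N\lambda$. At that point the claim is an integrated form of Pinsker's inequality. The full proof is in Appendix~\ref{sec:proofcalc}.

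\subsection{Consequences}

Let $\delta\in(0,1)$ and $\kappa=2\sqrt{2\pi}\,\tau_{n,m}/(n+m)^{1/2}$. The bound of \citet{gazin2023}, and the map they use to invert it, are
\[
B^{\DKW}(\lambda)=\ind{\lambda<1}(1+\kappa\lambda)e^{-2\tau_{n,m}\lambda^2},\qquad
\Psi(x)=1\wedge\bigg(\frac{\log(1/\delta)+\log(1+\kappa x)}{2\tau_{n,m}}\bigg)^{1/2}.
\]

\begin{theorem}\label{th:main}
Assume \eqref{as:exch} and \eqref{as:noties}. For all $n,m\geq1$ and $\lambda>0$,
\begin{equation}\label{eq:main}
\P(D\geq\lambda)\leq\ind{\lambda<1}\,e^{-2\tau_{n+1,m}\lambda^2}.
\end{equation}
In particular, $\P(D>\lambda)\leq B^{\DKW}(\lambda)$. Moreover, for every $r\geq 1$, the $r$-th iterate $\Psi^{(r)}(1)$ satisfies $B^{\DKW}(\Psi^{(r)}(1))\leq\delta$.
\end{theorem}

\noindent{\bf Proof sketch.} Apply Proposition~\ref{prop:max} with the $a$ of Proposition~\ref{prop:calc} and $h=2\tau_{N,m}\lambda^2$. The full proof is in Appendix~\ref{sec:proofmain}.

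\medskip
The last two assertions make up the original theorem. In practice no iteration is needed, since \eqref{eq:main} gives
\begin{equation}\label{eq:quantile}
\P(D\geq\lambda_{\delta,n,m})\leq\delta\qquad\text{for}\qquad
\lambda_{\delta,n,m}=\bigg(\frac{\log(1/\delta)}{2}\Big(\frac1{n+1}+\frac1m\Big)\bigg)^{1/2}.
\end{equation}

\begin{remark}
Negating all scores turns $Np_i$ into $N+1-Np_i$, and hence turns $D$ into $\sup_t(I_n(t)-\Fm(t))$. So \eqref{eq:main} also holds for downward deviations, and with a factor $2$ for $\|\Fm-I_n\|_\infty$.
\end{remark}

\section{Application to prediction intervals and novelty detection}\label{sec:appli}

Both applications are those of \citet{gazin2023}, with \eqref{eq:quantile} in place of their envelope.

\subsection{Prediction intervals}

In (PI), the proportion of level-$\alpha$ intervals that miss their target is $\Fm(\alpha)$. Under \eqref{as:exch} and \eqref{as:noties}, with probability at least $1-\delta$, it is at most $\alpha+\lambda_{\delta,n,m}$ for all $\alpha\in(0,1)$ at once. For $n=m=75$ and $\delta=0.2$, the values in their experiment, the margin is $\lambda_{\delta,n,m}\approx0.146$, whereas $\Psi^{(r)}(1)>0.2$ for every $r$.

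\subsection{Novelty detection}

In (ND), let $\mathcal H_0\subset\range{m}$ index the $m_0\geq1$ test points that are not novelties. Suppose that their scores, together with the calibration scores, satisfy \eqref{as:exch} and \eqref{as:noties}. Apply \eqref{eq:quantile} to these $n+m_0$ scores. With probability at least $1-\delta$,
\[
\big|\{i\in\mathcal H_0: p_i\leq t\}\big|\leq m_0I_n(t)+m_0\lambda_{\delta,n,m_0}\qquad\text{for all }t\in(0,1).
\]
The right side increases with $m_0$, so the unknown $m_0$ may be replaced by $m$. Dividing by the number of flagged points, when there are any, bounds the false discovery proportion.

\section{Conclusion}

The conformal DKW inequality can be proved on the ranks alone, with one supermartingale covering both samples. This removes the reliance on the one-sample inequality, and it removes the convolution that produced the prefactor.

\appendix

\section{Proofs}\label{sec:proofs}

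\subsection{Proof of Proposition~\ref{prop:max}}\label{sec:proofmax}

For $0\leq j\leq n+m$, let $C_j$ be the number of calibration scores among the $j$ largest scores, and put
\[
W_j=\exp\int_{C_j+1}^{j+1}g_a(x)\,dx,\qquad \gamma_j=\exp\int_0^1g_a(j+u)\,du<\infty.
\]
By \eqref{as:exch} and \eqref{as:noties}, the ranks of the calibration scores form a uniformly random $n$-subset of $\range{n+m}$. Fix $j\geq1$. Given $C_j,\dots,C_{n+m}$, the $j$-th largest score is therefore a calibration score with probability $q=C_j/j$. In that case $C_{j-1}=C_j-1$, and otherwise $C_{j-1}=C_j$. Hence
\[
\E[W_{j-1}\mid C_j,\dots,C_{n+m}]=W_j\,\frac{1-q+q\gamma_{C_j}}{\gamma_j}.
\]
The fraction is at most $1$. Indeed, by Jensen's inequality for the convex function $z\mapsto\log(1-q+qe^z)$, and since $q(j+u)\leq C_j+u$,
\[
\log(1-q+q\gamma_{C_j})\leq\int_0^1\log\Big(1+\frac{qa}{C_j+u}\Big)du
\leq\int_0^1\log\Big(1+\frac{a}{j+u}\Big)du=\log\gamma_j.
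\]
Thus $W_{n+m},\dots,W_0$ is a positive supermartingale started at the constant $e^{H_a(1,1)}$. Stopping it when it first reaches $e^{H_a(1,1)+h}$ or more gives the maximal inequality of \citet{ville1939}:
\[
\P\Big(\max_j\log W_j\geq H_a(1,1)+h\Big)\leq e^{-h}.
\]
Finally, for $\ell\in\range{N}$, let $j$ be the largest index with $C_j=\ell-1$. By \eqref{eq:p}, the test scores among the $j$ largest are exactly those with $p_i\leq\ell/N$. So $j+1=\ell+m\Fm(\ell/N)$ and $\log W_j=H_a(\ell/N,\Fm(\ell/N))$. \qed

\subsection{Proof of Proposition~\ref{prop:calc}}\label{sec:proofcalc}

Let $f_a(t)=H_a(t,t+\lambda)$ and $b(t)=(N+m)t+m\lambda$. Then $b(t)>Nt$ and
\[
f_a'(t)=(N+m)\,g_a(b(t))-N g_a(Nt).
\]

\paragraph{Every critical point of $f_a$ is a global minimum.}
The function
\[
G(x)=\frac1{g_a(x)}=\frac1a\int_0^1x^{1-u}(x+a)^u\,du
\]
is concave, because weighted geometric means are concave. Now $f_a'(t)$ has the sign of $G(Nt)/N-G(b(t))/(N+m)$. This expression is nondecreasing in $t$, since its derivative is $G'(Nt)-G'(b(t))\geq0$.

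\paragraph{Choice of $a$.}
For $v\in(\lambda,1)$, set
\[
s=v-\lambda,\qquad a=\frac{N\lambda}{1-v}.
\]
The ratio $g_a(b(s))/g_a(Ns)$ is continuous in $v$. It tends to $0$ as $v\downarrow\lambda$, because only the denominator diverges. It tends to $1$ as $v\uparrow1$, because $a\to\infty$ and both terms are $\log a+O(1)$. Fix a $v$ at which it equals $N/(N+m)$. Then $f_a'(s)=0$, so it suffices to bound $f_a(s)$ from below.

\paragraph{Value at the minimum.}
For $x\in[N,N+m]$, put $w=v-N\lambda/x\in[s,v)$. Then $a/x=(v-w)/(1-v)$, so that
\[
g_a(x)=\log\frac{1-w}{1-v},\qquad g_a(vx-N\lambda)=g_a(wx)=\log\frac{v(1-w)}{w(1-v)}.
\]
Using $u(1-u)\leq1/4$, as in the usual proof of Pinsker's inequality, we get
\[
v\,g_a(vx-N\lambda)-g_a(x)=v\log\frac vw+(1-v)\log\frac{1-v}{1-w}
=\int_w^v\frac{v-u}{u(1-u)}\,du\geq2(v-w)^2.
\]
The map $x\mapsto vx-N\lambda$ sends $[N,N+m]$ onto $[Ns,Ns+mv]$. Therefore
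\[
f_a(s)-H_a(1,1)=\int_N^{N+m}\big(v\,g_a(vx-N\lambda)-g_a(x)\big)\,dx
\geq\int_N^{N+m}\frac{2N^2\lambda^2}{x^2}\,dx=2\tau_{N,m}\lambda^2,
\]
as required. \qed

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proofmain}

The step functions $\Fm$ and $I_n$ are right-continuous, vanish at $0$ and jump only at the points $\ell/N$, $\ell\in\range{N}$. So $D\geq\lambda$ means that $\Fm(\ell/N)\geq\ell/N+\lambda$ for some $\ell\in\range{N}$. This is impossible if $\lambda\geq1$. If $\lambda<1$, take $a$ from Proposition~\ref{prop:calc}. As $g_a>0$, such an $\ell$ satisfies
\[
H_a\big(\ell/N,\Fm(\ell/N)\big)\geq H_a(\ell/N,\ell/N+\lambda)\geq H_a(1,1)+2\tau_{N,m}\lambda^2,
\]
and Proposition~\ref{prop:max} gives \eqref{eq:main}. The right side of \eqref{eq:main} is at most $B^{\DKW}(\lambda)$ because $\tau_{n+1,m}\geq\tau_{n,m}$.

The last assertion is checked as in \citet{gazin2023}. Let $x_0=1$ and $x_r=\Psi(x_{r-1})$. Since $\Psi$ is nondecreasing and $x_1\leq x_0$, we have $x_r\leq x_{r-1}$ for all $r\geq1$. If $x_r=1$, then $B^{\DKW}(x_r)=0$. Otherwise $B^{\DKW}(x_r)=\delta(1+\kappa x_r)/(1+\kappa x_{r-1})\leq\delta$. \qed

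\section{On the tightness of the bound}\label{sec:tight}

\begin{itemize}
\item \emph{The constants are optimal.} Take $m=N$ and $\lambda=d/N$ with $d\in\range{n}$. Then $D\geq\lambda$ exactly when the walk $j-2C_j$, which goes from $0$ to $1$ in $2N-1$ steps, reaches $d+1$. The reflection principle gives
\[
\P(D\geq\lambda)=\binom{2N-1}{N+d}\Big/\binom{2N-1}{N}=\prod_{i=1}^d\frac{N-i}{N+i}.
\]
If $N\to\infty$ and $d/\sqrt N\to x>0$, both this probability and the bound $e^{-d^2/N}$ in \eqref{eq:main} tend to $e^{-x^2}$. Hence neither the leading constant $1$ nor the constant $2$ in the exponent can be improved.

\item \emph{The refined original bound also follows.} The appendix of \citet{gazin2023} proves a bound slightly smaller than $B^{\DKW}(\lambda)$ for $\lambda<1$, namely the closed form of
\[
e^{-2m\lambda^2}+4m\int_0^\lambda u\,e^{-2mu^2}e^{-2n(\lambda-u)^2}\,du.
\]
This equals $\P(\|Z\|+\|Z'\|>\lambda)$ for independent centered Gaussian vectors $Z,Z'$ in $\mathbb R^2$ with covariances $\mathrm{Id}/(4m)$ and $\mathrm{Id}/(4n)$. It is therefore at least $\P(\|Z+Z'\|>\lambda)=e^{-2\tau_{n,m}\lambda^2}$, which exceeds the bound in \eqref{eq:main}.

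\item \emph{The one-sample inequality is a limiting case.} Take i.i.d.\ uniform scores, keep the $m$ test scores fixed, and let $n\to\infty$. The $p$-values converge almost surely to i.i.d.\ uniform variables $V_1,\dots,V_m$. In terms of order statistics, $D=\max_i(i/m-p_{(i)})$ then converges to $\max_i(i/m-V_{(i)})$. By Fatou's lemma, either bound of Theorem~\ref{th:main} gives
\[
\P\Big(\max_{i\in\range{m}}\big(i/m-V_{(i)}\big)>\lambda\Big)\leq e^{-2m\lambda^2}\qquad\text{for all }\lambda>0,
\]
which is the one-sided inequality of \citet{massart1990} and \citet{reeve2024}.
\end{itemize}

\end{document}
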